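\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{{\mathbf e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{On the monodromy of the Bethe equations and the spectral curves of the XXZ chain and the exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Bethe states of the homogeneous XXZ chain on a ring, or equivalently of the periodic asymmetric simple exclusion process, are analytic continuations of each other in the twist. For every length, every number of particles and all but finitely many anisotropies, momentum is the only invariant, except in two sectors at half filling. This yields the factorization of the characteristic polynomial in every momentum sector. It also gives the number of connected components of the Riemann surface of the exclusion process, which was left open by Prolhac.
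\end{abstract}

\section{Introduction}

Bethe \cite{Be} reduced the diagonalization of the Heisenberg chain to a system of algebraic equations. His method extends to the XXZ chain \cite{YY} and to the asymmetric simple exclusion process (ASEP) \cite{GS}. Both models belong to the following family of operators. Fix $L\geq 3$ and $1\leq N\leq L/2$; the case $N>L/2$ is obtained by exchanging particles and holes. Let $V$ be the space of complex functions on the $N$--element subsets $X$ of $\Z/L$, and set
$$(H_{\pm}\psi)(X)=\sum_{i\in X,\ i\pm1\notin X}\psi\big((X\setminus\{i\})\cup\{i\pm1\}\big),\qquad (H_0\psi)(X)=|X\cap(X+1)|\,\psi(X),$$
$$H(a,b)=H_++bH_-+aH_0 .$$
The XXZ Hamiltonian with anisotropy $\Delta$ and twist $g$ per bond is, up to normalization and an additive constant,
\begin{equation}\label{xxz}
gH_++g^{-1}H_-+2\Delta H_0=g\,H(2\Delta/g,\,1/g^2).
\end{equation}
The generator of ASEP with rates $1$ and $q$, deformed by a fugacity $g$ that counts the jumps, is $gH_++qg^{-1}H_-+(1+q)(H_0-N)$. For $q\neq0$ it reduces to (\ref{xxz}) with $2\Delta=q^{1/2}+q^{-1/2}$ by a shift and a rescaling of the operator and of $g$.

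The operator $H(a,b)$ commutes with the translation $(T\psi)(X)=\psi(X+1)$. For an $L$--th root of unity $\chi$, let $V_\chi$ be the eigenspace of $T$ with eigenvalue (or momentum) $\chi$, and let
$$F_\chi=\det\big(E-H(a,b)|_{V_\chi}\big)\in\C[E,a,b].$$

A basic problem is to decide which eigenstates are branches of the same algebraic function of the parameters. For the quartic oscillator, Bender and Wu \cite{BW} found that symmetry is the only obstruction, and this was proved in \cite{EG}. For an integrable chain the answer is less clear. The polynomials $F_\chi$ split into linear factors on the free fermion line $a=0$. On the line $b=0$, which is the totally asymmetric process (TASEP), there are large degeneracies that depend on $\gcd(L,N)$ \cite{GM}.

Prolhac expressed the distribution of the current as a contour integral on the Riemann surface $\cR_q$ formed by the eigenstates \cite{P1,P2}. He found the connected components of this surface for TASEP in \cite{P1}; there are $142$ of them for $L=16$, $N=8$. For ASEP he left their number open \cite{P2}. His factorizations for $L\leq9$ indicate that, for generic $q$, the surface $\cR_q$ is connected exactly when $\gcd(L,N)=1$, and that in general the number of components differs from that of TASEP.

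We solve this problem for all $L$ and $N$. The polynomial $F_\chi$ is irreducible unless $L=2N\geq8$ and $\chi=\pm1$, in which case it is an irreducible polynomial of degree $2^{N-1}$ in $E$ times the square of another one (Theorem \ref{main}). The same holds for fixed $\Delta$ outside a finite set (Corollary \ref{fixed}). For all but finitely many $q$, the surface $\cR_q$ has $\gcd(L,N)$ components, with one more if $L=2N\geq 8$ (Corollary \ref{asep}). When $\gcd(L,N)=1$ the line $b=0$ already connects all states of equal momentum. The work lies in the other cases, where the components of that line must be joined to each other.

In Section \ref{S2} we label the solutions of the Bethe equations by their limits at $a=b=0$. In Section \ref{S3} we recall the monodromy along $b=0$. In Section \ref{S4} we study the points of $a=0$ where branches cross. A Gaudin model appears there, and we derive two restrictions on its monodromy orbits. In Section \ref{S5} we play these restrictions against the moves of Section \ref{S3} to bring every label to a normal form. The main results are deduced in Section \ref{S6}.

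\section{On the branches of the Bethe equations}\label{S2}

The Bethe equations of $H(a,b)$ are
\begin{equation}\label{bethe}
z_j^L=(-1)^{N-1}\prod_{k\neq j}S(z_j,z_k)\quad(1\leq j\leq N),\qquad S(z,z')=\frac{zz'+b-az}{zz'+b-az'} .
\end{equation}
Let $\cB$ be the variety of solutions $(z,a,b)$ for which the $z_j$ are distinct and nonzero and all numerators and denominators in (\ref{bethe}) are nonzero. The coordinate Bethe ansatz \cite{Be,YY,GS} states that at any point of $\cB$ the function
\begin{equation}\label{vector}
\psi(\{i_1,\ldots,i_N\})=\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\prod_{j<k}(z_{\pi j}z_{\pi k}+b-az_{\pi j})\prod_j z_{\pi j}^{\,i_j},
\end{equation}
where $1\leq i_1<\cdots<i_N\leq L$, satisfies $H(a,b)\psi=\sum_j(z_j+b/z_j)\psi$ and $T\psi=z_1\cdots z_N\psi$.

\begin{notation}
We write $\zeta=e^{2\pi i/L}$, $d=\gcd(L,N)$ and $\ell=L/d$, and $\mu_n$ is the group of $n$--th roots of unity. Thus $\ell=2$ if $L=2N$, and $\ell\geq3$ otherwise. A \emph{label} is an $N$--element subset $I$ of $\Omega=\{x\in\C: x^L=(-1)^{N-1}\}$. Its \emph{momentum} is $\prod_{x\in I}x$.
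\end{notation}

Let $I$ be an ordered label. The points $(I,0,b)$ with $-b\notin\mu_L$ belong to $\cB$, and the Jacobian of (\ref{bethe}) with respect to $z$ is invertible there. Hence they lie on a unique irreducible component $\cB_I$, which is a surface. Near $(I,0,0)$ it is the graph of a holomorphic map $z^I(a,b)$. Let $E_I(a,b)$ and $\psi_I(a,b)$ be the corresponding eigenvalue and vector. The vectors $\psi_I(0,0)$ are nonzero multiples of the determinants $\det(x^i)_{x\in I,\,i\in X}$, which form a basis of $V$. Since $(z_1\cdots z_N)^L=1$ on $\cB$, the momentum is constant on $\cB_I$. Therefore, near the origin,
\begin{equation}\label{product}
F_\chi=\prod_{I\text{ of momentum }\chi}\big(E-E_I(a,b)\big).
\end{equation}

\begin{defi}
We write $I\sim J$ if $\cB_I=\cB_J$ for suitable orderings, that is, if $z^J$ is up to order an analytic continuation of $z^I$. We write $I\approx J$ if $I\sim\zeta^kJ$ for some $k$.
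\end{defi}

The map $(z,a,b)\mapsto(\zeta z,\zeta a,\zeta^2b)$ preserves $\cB$. So $I\sim J$ implies $\zeta I\sim\zeta J$, and both $\sim$ and $\approx$ are equivalence relations. If $I\sim J$, then $I$ and $J$ have the same momentum, and $E_I$ and $E_J$ are roots of the same irreducible factor of $F_\chi$.

\begin{remark}\label{smooth}
A connected set of points of $\cB$ at which the system (\ref{bethe}) has rank $N$ consists of smooth points. Hence it meets only one irreducible component.
\end{remark}

\section{Monodromy along the line $b=0$}\label{S3}

On this line the Bethe equations decouple \cite{GS}. The following lemma is a version of the computation in \cite[Section 3]{P1} that also keeps track of the momentum.

\begin{lemma}\label{step}
If $x\in I$ and $\zeta^{-N}x\notin I$, then $I\sim\zeta\cdot\big((I\setminus\{x\})\cup\{\zeta^{-N}x\}\big)$.
\end{lemma}

\begin{proof}
Put $b=0$, $z_j=au_j$ and $p(u)=u^{L-N}(u-1)^N$. With an auxiliary variable $t$, the system (\ref{bethe}) reads
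\begin{equation}\label{tasep}
p(u_j)=t\quad(1\leq j\leq N),\qquad a^Lt=(-1)^{N-1}\prod_k(1-1/u_k).
\end{equation}
Apart from $0$ and $1$, the only critical point of $p$ is $u_0=(L-N)/L$, and it is simple. Let $t_0=p(u_0)$. For $t\neq0,t_0$ the Jacobian of (\ref{tasep}) with respect to $(u,a)$ is invertible. So paths in $t$ lift to paths of solutions, and Remark \ref{smooth} applies to the lifts.

Let $t=st_0$ with $s>1$. Since $|p|$ has a local maximum at $u_0$ along the real axis, the two roots $u_\pm$ of $p(u)=t$ that meet at $u_0$ for $s=1$ are complex conjugate. They are non--real for all $s>1$, because they cannot meet again. The root $u_+$ in the upper half plane satisfies $(L-N)\arg u_++N\arg(u_+-1)=N\pi$. Hence $u_-/u_+\to\zeta^{-N}$ as $s\to\infty$.

On the branch $z^I(a,0)$ we have $t=(-1)^{N-1}a^{-L}(1+O(a))$. So a large $s$ corresponds to $L$ small values of $a$, and we choose the one for which $au_+$ is close to $x$. Then $u_+$ is one of the $u_j$ and $u_-$ is not. Move $t$ down the ray, once around $t_0$, and back. This replaces $u_+$ by $u_-$, while the other $u_j$ return with no change in the argument of $1-1/u_j$. As $u$ goes from $u_+$ to $u_-$ through the interval $(0,1)$, the argument of $1-1/u$ increases by $2\pi+o(1)$. So $a$ is multiplied by $\zeta+o(1)$, and the path ends on the branch with the stated label.
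\end{proof}

\begin{defi}
The $d$ orbits of $\mu_\ell=\langle\zeta^N\rangle$ on $\Omega$ are called \emph{classes}. The \emph{profile} of $I$ records the number of its elements in each class. A class is \emph{mixed} if this number is neither $0$ nor $\ell$.
\end{defi}

\begin{cor}\label{profile}
\begin{enumerate}
\item[i)] If $I$ and $J$ have the same profile, then $I\approx J$.
\item[ii)] Suppose that $I\approx J\approx K$, that $I$ and $J$ have the same momentum, and that $K$ has a mixed class. Then $I\sim J$.
\end{enumerate}
\end{cor}

\begin{proof}
View each class as a cycle with steps $x\mapsto\zeta^{-N}x$. By Lemma \ref{step}, if $I'$ is obtained from $I$ by $k$ steps of elements into vacant places, then $I\sim\zeta^kI'$. This gives i).

In a mixed class of $K$, advance by one step an element that is followed by a vacancy. Going backwards around the cycle, move each of the other elements to the initial place of its successor, and finally do the same with the first one. This takes $\ell$ steps and restores $K$, so $K\sim\zeta^\ell K$. Hence $J\sim\xi J$ for all $\xi\in\mu_d$. Now $I\sim\xi J$ for some $\xi\in\mu_L$, and the equality of momenta gives $\xi^N=1$, that is, $\xi\in\mu_d$.
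\end{proof}

\section{Local monodromy at the free fermion crossings}\label{S4}

Fix $\omega\in\mu_L$, a square root $\sqrt\omega$, and the \emph{reflection} $\rho(x)=\omega/x$ of $\Omega$. A \emph{level} is a two--element orbit $j=\{\sqrt\omega\,e^{\pm i\theta_j}\}$ of $\rho$, where $0<\theta_j<\pi$. We set
$$y_j=\tan^2(\theta_j/2),\qquad w_{jk}=\frac{4y_jy_k}{(y_j-y_k)^2}\quad(j\neq k).$$
The number $w_{jk}$ is a positive, strictly decreasing function of $|\log y_j-\log y_k|$.

\begin{defi}
A level is \emph{full} for a label $I$ if it is contained in $I$, \emph{empty} if it is disjoint from $I$, and \emph{free} if it is full or empty. Suppose that $I$ has $m$ free levels, of which $M$ are full. The \emph{multiplet} of $I$ consists of the $\binom mM$ labels obtained by choosing anew which $M$ of these levels are full. For a member of the multiplet we put $\nu_j=1$ if the level $j$ is full and $\nu_j=0$ if it is empty.
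\end{defi}

The members of a multiplet have the same energy at $(a,b)=(0,-\omega)$. Such degeneracies, and the limit of the Bethe equations at them, were studied in \cite{DFM,FM}. We will also use the quadratic form of the Gaudin equations \cite{BT,CBRN}, which we rederive, and the principle behind the trace test of \cite{SVW}.

\begin{prop}\label{key}
Let $\cS$ be the intersection of a multiplet $\cM$ with a union of $\sim$--classes.
\begin{enumerate}
\item[i)] Every free level is full in the same number of members of $\cS$.
\item[ii)] Let $j,j'$ be free levels such that $\nu_j=\nu_{j'}$ for all members of $\cS$. Then every member of $\cS$ satisfies $\sum_k(w_{jk}-w_{j'k})=0$, where $k$ runs over the free levels with $\nu_k\neq\nu_j$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $0<M<m$. Divide $z$, $a$ and $\Omega$ by $\sqrt\omega$, and $b$ by $\omega$. Then the sign in (\ref{bethe}) becomes some $\eta=\pm1$, and we have $\Omega=\{x^L=\eta\}$ and $\rho(x)=1/x$.

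\medskip\noindent\emph{Step 1: the limit equations.} Group $2M$ of the unknowns into pairs $(z_\alpha,z'_\alpha)$ and substitute
$$b=\delta-1,\qquad a=\delta\tau,\qquad z'_\alpha=\big(1+\delta(\xi_\alpha-1)\big)/z_\alpha .$$
Then $S(z_\alpha,z'_\alpha)=(\xi_\alpha-\tau z_\alpha)/(\xi_\alpha-\tau z'_\alpha)$. For two unknowns that do not form a pair, $S(z,z')=1+\delta\tau(z'-z)/(zz'-1)+O(\delta^2)$. Replace the equation of $z_\alpha'$ by its product with the equation of $z_\alpha$. Both sides of this product equal $1$ at $\delta=0$, and we divide their difference by $\delta$. We obtain a system $(\ast)$ which is equivalent to (\ref{bethe}) for $\delta\neq0$. At $\delta=0$ it says that $z^L=\eta$ for the unpaired unknowns, and that
\begin{equation}\label{limit}
z_\alpha^L=\eta\,\frac{\xi_\alpha-\tau z_\alpha}{\xi_\alpha-\tau/z_\alpha},\qquad L(\xi_\alpha-1)=\tau\sum_kK(z_\alpha,z_k).
\end{equation}
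Here $k$ runs over the unknowns outside the pair $\alpha$, and
$$K(z,x)=\frac{x-z}{zx-1}+\frac{zx-1}{x-z}=-2Z\big(y(z),y(x)\big),$$
$$Z(y,y')=\frac{y+y'}{y-y'},\qquad y(z)=-\Big(\frac{z-1}{z+1}\Big)^2 .$$
Notice that $y(e^{\pm i\theta_j})=y_j$.

Let $J\in\cM$, ordered so that its full levels are the pairs. Then $z=J$, $\xi_\alpha=1$ solves $(\ast)$ for $\tau=0$. At $\delta=\tau=0$ the Jacobian with respect to $(z,\xi)$ is invertible. So the solutions of $(\ast)$ near this point form a smooth surface with coordinates $(\delta,\tau)$, which for $\delta\neq0$ is part of $\cB_J$. Its restriction to $\delta=0$ is a solution $\mathbf p_J(\tau)$ of (\ref{limit}) in power series, algebraic over $\C(\tau)$.

The first equation in (\ref{limit}) shows that $z_\alpha^L\neq\eta$ on $\mathbf p_J$ for small $\tau\neq0$, and it gives
$$\frac{L\xi_\alpha}{\tau}=L\,\frac{z_\alpha^{L-1}-\eta z_\alpha}{z_\alpha^L-\eta}=\frac12\sum_{x\in\Omega}K(z_\alpha,x).$$
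Insert this in the second equation. The levels that are not free cancel. The fixed points $x=\pm1$ of $\rho$ contribute constants, which are the same for all $J\in\cM$. With $v_\alpha=y(z_\alpha)$ we obtain the Gaudin equations
\begin{equation}\label{gaudin}
2\sum_{\beta\neq\alpha}Z(v_\alpha,v_\beta)-\sum_jZ(v_\alpha,y_j)=\lambda,\qquad\lambda=\frac{L}{2\tau}+\text{const}.
\end{equation}
From now on the indices $j,k,l$ run over the free levels.

\medskip\noindent\emph{Step 2: the quadratic equations.} Put
$$\Lambda(y)=\sum_\alpha Z(y,v_\alpha),\quad U(y)=\sum_jZ(y,y_j),\quad\Lambda_j=\Lambda(y_j),\quad Z_{jk}=Z(y_j,y_k),$$
and $\partial=2y\,d/dy$, so that $\partial Z=1-Z^2$. By (\ref{gaudin}), the function $\partial\Lambda+\Lambda^2-(U+\lambda)\Lambda$ has no poles at the $v_\alpha$. Its poles at the $y_j$ and its values at $0$ and $\infty$ give
\begin{equation}\label{riccati}
\partial\Lambda+\Lambda^2-(U+\lambda)\Lambda=-M(m-M)-\sum_j\Lambda_jZ(y,y_j),\qquad\sum_j\Lambda_j=M\lambda .
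\end{equation}
Letting $y\to y_j$, we get
\begin{equation}\label{quadratic}
\Lambda_j^2-\lambda\Lambda_j=\sum_{k\neq j}Z_{jk}(\Lambda_j-\Lambda_k)-M(m-M).
\end{equation}
Thus $\C[\lambda,\Lambda_1,\ldots,\Lambda_m]$ is spanned over $\C[\lambda]$ by squarefree monomials, and the $\Lambda_j$ are integral over $\C[\lambda]$.

Consider any solution of (\ref{quadratic}) in Puiseux series in $1/\lambda$. Looking at a coordinate of largest order, we see that $\Lambda_j=O(\lambda)$ for all $j$. Hence $\Lambda_j/\lambda$ tends to $0$ or $1$, and by the implicit function theorem these limits determine the solution. For the solution $\Lambda^J$ that comes from $\mathbf p_J$, equation (\ref{gaudin}) shows that the limits are the numbers $\nu_j$ of $J$.

Write $\Lambda^J_j=\nu_j\lambda+A_j+B_j/\lambda+\cdots$. Let $O=\{k:\nu_k\neq\nu_j\}$ and $O'=\{l\neq j:\nu_l=\nu_j\}$. Then (\ref{quadratic}) gives $A_j=\sum_{k\in O}Z_{jk}$ and
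\begin{align*}
(2\nu_j-1)B_j&=-A_j^2+\sum_{k\neq j}Z_{jk}(A_j-A_k)-M(m-M)\\
&=\sum_{k\in O}Z_{jk}^2+\sum_{k\in O,\,l\in O'}(Z_{jk}Z_{jl}+Z_{kj}Z_{kl}+Z_{lj}Z_{lk})-M(m-M).
\end{align*}
Each term of the double sum equals $1$. Moreover $M(m-M)=|O|(|O'|+1)$ and $Z_{jk}^2-1=w_{jk}$. Therefore
\begin{equation}\label{B}
B_j=\sum_{k\neq j}w_{jk}(\nu_j-\nu_k).
\end{equation}

\medskip\noindent\emph{Step 3: the set $\{\Lambda^J:J\in\cS\}$ is stable under conjugation over $\C(\lambda)$.} Let $\mathbf p$ be a conjugate of $\mathbf p_J$ over $\C(\lambda)=\C(\tau)$. Its vector $(\Lambda_j)$ satisfies (\ref{quadratic}) and $\sum_j\Lambda_j=M\lambda$, so it equals $\Lambda^{J'}$ for some $J'\in\cM$.

The functions $\Lambda(y)$ and $\widetilde\Lambda(y)$ attached to $\mathbf p$ and $\mathbf p_{J'}$ then solve the same equation (\ref{riccati}). If $f=\Lambda-\widetilde\Lambda$ were nonzero, we would have $\partial f/f=U+\lambda-\Lambda-\widetilde\Lambda$. At $y=\infty$ the left side is an integer and the right side is $m+\lambda-2M$, which is impossible. So $\mathbf p$ and $\mathbf p_{J'}$ have the same set of $v_\alpha$. The system (\ref{limit}) is invariant under permutations of the pairs and under $z_\alpha\mapsto1/z_\alpha$, and $z_\alpha$ determines $\xi_\alpha$. Hence $\mathbf p=\mathbf p_{J'}$ for a suitable ordering of $J'$.

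Thus the germs $\mathbf p_J$ and $\mathbf p_{J'}$ lie on one irreducible curve in $\delta=0$. The points of this curve where $(\ast)$ has invertible Jacobian form a connected set containing both germs. So the germs lie on the same irreducible component of the solution variety of $(\ast)$. Restricting to $\delta\neq0$ we get $J\sim J'$, and therefore $J'\in\cS$.

\medskip\noindent\emph{Step 4: conclusion.} By Step 3 and integrality, $\sum_{J\in\cS}\Lambda_j^J$ is a polynomial in $\lambda$. Let $c_j$ be the number of members of $\cS$ in which $j$ is full. By (\ref{B}) we have $\sum_{k\ne j}w_{jk}(c_j-c_k)=0$. Taking $j$ with $c_j$ maximal gives i).

Under the hypothesis of ii), the elementary symmetric functions of the differences $\Lambda^J_j-\Lambda^J_{j'}$, $J\in\cS$, are polynomials in $\lambda$ which are bounded at infinity. So each difference is constant. In particular $B_j=B_{j'}$, which is the assertion.
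\end{proof}

\begin{remark}\label{small}
Suppose that $\cS\neq\emptyset$ and $0<M<m$. By i), every free level is full in some member of $\cS$ and empty in another. If $M=1$ or $M=m-1$, it follows that $\cS=\cM$. If $(m,M)=(4,2)$, then $\cS$ is a regular graph on four vertices, and hence a union of perfect matchings.
\end{remark}

\section{Computation of the monodromy orbits}\label{S5}

We identify $\Omega$ with $\Z/L$ so that multiplication by $\zeta$ is translation by $1$. The classes are the residues $r\in\Z/d$, and we write profiles as $(n_r)$. The reflections are the maps $\rho_c(i)=c-i$, and each has at most two fixed points. Two labels have the same momentum if and only if they have the same sum modulo $L$. The sum modulo $d$ is invariant under $\approx$.

A \emph{block} of a reflection $\rho$ is the union of a class and its image. It is \emph{double} if these are two different classes, and then it consists of $\ell$ levels. Otherwise it is \emph{single}, and it consists of $f\leq2$ fixed points and $(\ell-f)/2$ levels.

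\begin{defi}
A label $I$ is \emph{minimal} if it minimizes $\Phi=\sum_r(n_r-\ell/2)^2$ in its $\approx$--class. It is \emph{adapted} to $\rho$ if every block is disjoint from $I\cap\rho I$, or is contained in $I\cup\rho I$, or has no free level.
\end{defi}

\begin{remark}\label{adapted}
By Corollary \ref{profile}, minimality depends only on the profile. Every profile has adapted labels, which can be chosen block by block.

A double block with $n_r+n_{r'}=s$ has $|s-\ell|$ free levels. They are full if $s>\ell$ and empty if $s<\ell$, and they can be placed arbitrarily among the $\ell$ levels of the block.

A single block with $|n_r-\ell/2|\geq f/2$ has $|n_r-\ell/2|-f/2$ free levels, which are full if $n_r>\ell/2$ and empty otherwise. In the remaining case, $f=2$ and $n_r=\ell/2$, we take one fixed point and one element of each level.
\end{remark}

\begin{lemma}\label{rigid}
Let $I$ be minimal and adapted to $\rho$, and let $J\approx I$ belong to its multiplet.
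\begin{enumerate}
\item[i)] In each double block, the free levels are all full or all empty for $J$.
\item[ii)] $J$ agrees with $I$ on each single block that contains a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a block has $p>0$ free levels and that $J$ differs from $I$ on $t$ of them. A double block contributes $\frac12(s-\ell)^2+\frac12(n_r-n_{r'})^2$ to $\Phi$. The second term does not change, and $|s-\ell|$ goes from $p$ to $|p-2t|$. In a single block, $|n_r-\ell/2|$ goes from $p+f/2$ to $|p+f/2-2t|$. So no contribution increases, and by minimality none decreases. This forces $t\in\{0,p\}$ in a double block, and $t=0$ in a single block with $f>0$.
\end{proof}

\begin{lemma}\label{two-blocks}
Let $I$ be minimal and adapted to $\rho$. Consider two double blocks, one with full levels and the other with empty levels. If one of them has at least two free levels, then all $\ell$ levels of the other are free.
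\end{lemma}

\begin{proof}
The levels of a double block are the solutions $\theta\in(0,\pi)$ of an equation $\cos\ell\theta=\gamma$ with $-1<\gamma<1$. Two of them have the form $\pi/\ell\pm\phi$ with $0<\phi<\pi/\ell$. Let $j,j'$ be these two levels in the block with at least two free levels, and $k,k'$ those in the other block, with $\theta_j<\theta_{j'}$ and $\theta_k<\theta_{k'}$. One of the intervals $[\theta_j,\theta_{j'}]$, $[\theta_k,\theta_{k'}]$ lies in the interior of the other. The monotonicity of $w$ gives
\begin{equation}\label{nested}
w_{jk}+w_{j'k'}>w_{jk'}+w_{j'k}.
\end{equation}

Suppose that the second block has fewer than $\ell$ free levels. By Remark \ref{adapted} there are two adapted labels with the profile of $I$ in which $j$ and $j'$ are free, and whose sets of free levels differ only by the replacement of $k$ with $k'$. For each of them, intersect its multiplet with the $\approx$--class of $I$. By Lemma \ref{rigid}, Proposition \ref{key} ii) applies to $j,j'$. Subtracting the two identities gives $w_{jk}-w_{j'k}=w_{jk'}-w_{j'k'}$, which contradicts (\ref{nested}).
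\end{proof}

\begin{prop}\label{generic-filling}
If $N<L/2$, any two labels of the same momentum satisfy $I\sim J$.
\end{prop}

\begin{proof}
For any label and any reflection, the number of empty levels minus the number of full levels is at least $L/2-N-1>-1$. So if there is a full level, then $0<M<m$. Remark \ref{small} and Lemma \ref{rigid} ii) then give the following.
\begin{quote}
$(\dagger)$ If a minimal adapted label has a full level, then no single block containing a fixed point has a free level.
\end{quote}
We claim that a minimal profile satisfies
\begin{equation}\label{bounds}
n_r\leq\ell/2+1,\qquad n_r+n_{r'}\leq\ell\quad(r\neq r').
\end{equation}
If the first bound fails, a reflection that fixes a point of the class $r$ has a full level in this class, against $(\dagger)$.

Suppose that $n_r+n_{r'}>\ell$. Then every $\rho_c$ with $c\equiv r+r'\pmod d$ has a full level, and all these reflections have the same blocks. If a class $s$ is a single block, one of them fixes a point of $s$. By $(\dagger)$ we get $n_s\geq\lceil\ell/2\rceil-1\geq N/d$. The average of the profile is $N/d$, and $n_r+n_{r'}>2N/d$. Hence some double block has at most $2N/d-1\leq\ell-2$ elements of the label, and so it has at least two empty levels. Lemma \ref{two-blocks} gives $n_r=\ell$. This contradicts the first bound, since $\ell\geq3$, and (\ref{bounds}) follows.

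Put $h_r=n_r-N/d$, so that $\Phi=\sum h_r^2+\text{const}$. Among the minimal labels of a given $\approx$--class, choose one for which $|h|_+=\sum_r\max(h_r,0)$ is smallest. Suppose that $|h|_+\geq2$. Choose $r_1$ with $h_{r_1}$ maximal and $s_1$ with $h_{s_1}<0$, and put $h'=h-\e_{r_1}+\e_{s_1}$, where the $\e_r$ are the unit vectors. Choose $r_2$ with $h'_{r_2}$ maximal, and put
$$s_2=r_1+r_2-s_1,\qquad h''=h'-\e_{r_2}+\e_{s_2}.$$
We have $h'_{r_2}>0$, so $s_1$, and hence $s_2$, is different from $r_1$ and $r_2$. The first change lowers $\Phi$ by at least $2$ and lowers $|h|_+$ by $1$. The second raises $\Phi$ by at most $2$ and does not raise $|h|_+$. We will obtain a contradiction by showing that $h''$ comes from a label in the same $\approx$--class.

Take $\rho_c$ with $c\equiv r_1+r_2\pmod d$, and let $n^-=n-\e_{r_1}-\e_{r_2}$. By (\ref{bounds}), the profile $n^-$ puts at most $\ell$ elements in each double block. It puts at most $\ell/2$ in each single block: for $r\neq r_1$ we have $2n_r\leq n_r+n_{r_1}\leq\ell$, and $r_1$ is a single block only if $r_2=r_1$. The blocks $\{r_1,r_2\}$ and $\{s_1,s_2\}$ receive at most $\ell-1$ elements if double and at most $\ell/2-1$ if single. For the first block this follows from (\ref{bounds}). For the second it follows from $n_{s_1}+n_{s_2}<n_{r_1}+n_{s_2}\leq\ell$ and $n_{s_1}\leq N/d-1$.

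Filling the fixed points first, we can therefore find a set with profile $n^-$ which has no full level and has an empty level in each of these two blocks. Adding one or the other of these levels gives two labels, with vectors $h$ and $h''$. They lie in a multiplet with $M=1$, so they are equivalent by Remark \ref{small}. This is the desired contradiction.

Thus $h=\e_r-\e_s$, where possibly $r=s$. The difference $r-s$ is determined by the sum of the label modulo $d$, and it determines the profile up to translation. Moreover the class $r$ is mixed, since $1\leq N/d\leq\ell-2$. The result follows from Corollary \ref{profile}.
\end{proof}

\begin{notation}
Let $L=2N$, so that the classes are the pairs $\{x,-x\}\subset\Omega$. Let $A,B,C\subset\Z/N$ be the sets of classes with $n_r=2,1,0$, respectively. Then $|A|=|C|$ and $\Phi=2|A|$. Put $\sigma=\sum_{r\in A}r-\sum_{r\in C}r\in\Z/N$. A label is \emph{symmetric} if $A=\emptyset$.
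\end{notation}

There are $2^N$ symmetric labels, half of them of momentum $1$ and half of momentum $-1$. Up to a constant, $\sigma$ is the sum of the label modulo $N$. So $\sigma$ is invariant under $\approx$, and it vanishes exactly when the momentum is $\pm1$.

\begin{lemma}\label{half-minimal}
Let $L=2N$. A minimal label has $|A|\leq2$, and if $|A|=2$ then $\sigma=0$.
\end{lemma}

\begin{proof}
We name double blocks by the types of their classes. For an adapted label, the blocks $AA$ and $AB$ have two full levels and one full level, respectively. The blocks $CC$ and $BC$ have two empty levels and one empty level, and the other double blocks have no free level. A single block is either a level or a pair of fixed points. The class $r$ is a level only for $\rho_{2r+N}$, so at most one single block is a level. Put $D=A\cup C$.

(a) \emph{A reflection with a block $AA$ or $CC$ preserves $D$.} Suppose that it has a block $AA$, the other case being symmetric. By Lemma \ref{two-blocks} it has no block $BC$. If it had a block $AB$, it would have no block $CC$, by the same lemma. With $p$ the number of blocks $AC$, we would get $|C|\leq p+2$ and $|A|\geq p+3$, which is impossible.

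(b) \emph{A reflection that fixes a class $r\in D$ has no block $AA$ or $CC$.} Suppose otherwise, with $r\in A$, say. We may take the reflection to be $\rho_{2r+N}$. By (a), the free levels are $r$ and the levels of the blocks $AA$ and $CC$, so $M$ is odd. There is a block $CC$, since otherwise $|C|\leq p+1$ and $|A|\geq p+3$. So $0<M<m$. By Remark \ref{small}, the level $r$ is empty in some equivalent member of the multiplet. By Lemma \ref{rigid} i), this member has an even number of full levels, a contradiction.

Suppose that $|A|\geq3$. For distinct $r,r',r''\in A$, the reflections $\rho_{r+r''}$ and $\rho_{r'+r''}$ preserve $D$ by (a). So $D$ is invariant under the cyclic group $W$ generated by the differences of elements of $A$. As $W/2W$ has order at most $2$, there are distinct $r,r'\in A$ with $r'-r=2t$ and $t\in W$. A reflection that exchanges $r$ and $r'$ fixes the class $r+t\in D$, contrary to (b).

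If $|A|=2$, a reflection that exchanges the two classes of $A$ preserves $C$ by (a), and exchanges its two classes by (b). Hence $\sigma=0$.
\end{proof}

\begin{lemma}\label{parallelogram}
Let $L=2N$. Any two labels with $|A|=2$ and $\sigma=0$ satisfy $I\approx J$.
\end{lemma}

\begin{proof}
Up to translation, the profile of such a label is
$$\Pi(x,y):\quad A=\{0,x+y\},\quad C=\{x,y\},\qquad x,y\neq0,\quad x\neq\pm y .$$
We first show that $\Pi(x,y)\approx\Pi(x,y')$ whenever both are defined and $2x\neq0$. Let $y'\neq y$ and take $\rho_c$ with $c\equiv x+y+y'\pmod N$. Since $2x\neq0$, at most one of the blocks $\{x+y,y'\}$ and $\{y,x+y'\}$ is single. If one is, we choose $c$ so that it is a level. For an adapted label with profile $\Pi(x,y)$, the first block has exactly one free level, which is full, and the second has exactly one, which is empty. Exchanging them produces $\Pi(x,y')$. So it suffices to show that the multiplet lies in one $\approx$--class.

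The classes $0$ and $x$ contribute at most one more full level and one more empty level. By Remark \ref{small}, only the case $(m,M)=(4,2)$ needs attention, and then the four levels lie in different blocks. Suppose that the multiplet meets more than one $\approx$--class. Then one of these meets it in a single perfect matching $\{jj',kk'\}$. Applying Proposition \ref{key} ii) to $j,j'$ and to $k,k'$ and adding, we get
$$w_{jk}=w_{j'k'} .$$
At most one of the four levels is a single block, so we may assume that $j$ and $k$ lie in double blocks. Then $y_j,y_k\neq1$. Replace $j$ by the other level of its block, which replaces $y_j$ by $1/y_j$. The members of the new multiplet have the same profiles as before, so the same identity holds. But $w_{jk}$ has changed and $w_{j'k'}$ has not, a contradiction.

Now consider $\Pi(x,y)$ and $\Pi(x',y')$. Since $\Pi$ is symmetric in its arguments and $\Z/N$ has at most one element of order $2$, we may assume that $2x,2x'\neq0$. If $x'\neq\pm x$, then $\Pi(x,y)\approx\Pi(x,x')=\Pi(x',x)\approx\Pi(x',y')$. The case $x'=x$ has been treated. The case $x'=-x$ reduces to it, because $\Pi(-x,y')$ is a translate of $\Pi(x,-y')$.
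\end{proof}

\begin{prop}\label{half-filling}
Let $L=2N$ and let $I,J$ be labels of the same momentum. If both are symmetric, or if neither is equivalent to a symmetric label, then $I\sim J$.
\end{prop}

\begin{proof}
All symmetric labels have the same profile. In the second case, Lemma \ref{half-minimal} shows that the minimal labels in the $\approx$--classes of $I$ and $J$ have $|A|=1$ if $\sigma\neq0$, and $|A|=2$ if $\sigma=0$. A profile with $|A|=1$ is determined by $\sigma$ up to translation. Together with Lemma \ref{parallelogram}, this gives $I\approx J$ in all cases.

Corollary \ref{profile} ii) gives $I\sim J$ unless the minimal labels have no mixed class, that is, unless $(N,|A|)=(2,1)$ or $(4,2)$. In the first case the labels concerned are $\{0,2\}$ and $\{1,3\}$, which have different momenta. In the second they are the four translates of $\{0,1,4,5\}$, and two distinct ones of the same momentum are complementary. For $\rho_1$, the multiplet of $\{0,1,4,5\}$ has $(m,M)=(4,2)$. So this label is equivalent to its complement by Remark \ref{small}, and the same holds for its translates.
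\end{proof}

\section{Irreducible factors of the characteristic polynomial}\label{S6}

\begin{theorem}\label{main}
Let $L\geq3$, $1\leq N\leq L/2$ and $\chi\in\mu_L$.
\begin{enumerate}
\item[i)] Unless $L=2N\geq8$ and $\chi=\pm1$, the labels of momentum $\chi$ form a single $\sim$--class, and $F_\chi$ is irreducible in $\C[E,a,b]$.
\item[ii)] If $L=2N\geq8$ and $\chi=\pm1$, they form two $\sim$--classes, the symmetric labels and the others. Moreover $F_\chi=P_\chi Q_\chi^2$, where $P_\chi$ and $Q_\chi$ are distinct irreducible polynomials and $\deg_EP_\chi=2^{N-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The eigenvalue $N-1$ of $H_0$ is attained exactly on the intervals of $\Z/L$, which form one free orbit under translation. So it is simple on $V_\chi$. Since $H(a,0)/a\to H_0$ as $a\to\infty$, the operator $H(a,0)$ has a simple eigenvalue on $V_\chi$ for large $a$. Hence some irreducible factor $P_\chi$ of $F_\chi$, monic in $E$, has multiplicity one.

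If $N<L/2$ or $\chi\neq\pm1$, Propositions \ref{generic-filling} and \ref{half-filling} show that there is a single class. Then all the roots in (\ref{product}) are roots of $P_\chi$, and $F_\chi=P_\chi$.

Let $L=2N$ and $\chi=\pm1$. Define $(\Theta\psi)(X)=\psi(1-X^c)$, where $X^c$ is the complement of $X$. This involution commutes with $H(a,b)$ and satisfies $\Theta T=T^{-1}\Theta$, so it preserves $V_\chi$. Apply Jacobi's identity for complementary minors to the unitary matrix $L^{-1/2}(x^i)_{x\in\Omega,\,1\leq i\leq L}$. It shows that $\Theta\psi_I(0,0)$ is a multiple of $\psi_{I^*}(0,0)$, where $I^*=\{-x:x\in\Omega\setminus I\}$. If the germ $E_I$ is a simple root of $F_\chi$, then $\psi_I(a,b)$ is an eigenvector of $\Theta$ for generic $(a,b)$, and hence also at the origin. This gives $I^*=I$. Thus
\begin{equation}\label{simple}
E_I\text{ is a simple root of }F_\chi\ \Longrightarrow\ I\text{ is symmetric}.
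\end{equation}

So the roots of $P_\chi$ come from symmetric labels. All $2^{N-1}$ symmetric labels of momentum $\chi$ occur, since they are equivalent. By (\ref{simple}), no other label is equivalent to them. A non--symmetric label with $\sigma=0$ has $|A|\geq2$, and such labels exist if and only if $N\geq4$. This completes the proof of i).

Let $N\geq4$. By Proposition \ref{half-filling}, the non--symmetric labels of momentum $\chi$ form one class. So $F_\chi=P_\chi Q_\chi^k$ with $Q_\chi$ irreducible, and $k\geq2$ by (\ref{simple}). Multiplication by $\zeta$ exchanges the two sectors, so $k$ does not depend on $\chi$. If $N=4$, each sector has only two non--symmetric labels, and $k=2$.

If $N\geq5$, choose a real linear form $\varphi$ on $\C$ such that $|\varphi|$ takes distinct nonzero values on the $N$ classes $\{x,-x\}$. The four classes where it is smallest are consecutive, say $0,1,2,3$. Only the classes of $B$ contribute to $\varphi(E_I(0,0))=\sum_{x\in I}\varphi(x)$. Among non--symmetric labels with $\sigma=0$, this number is therefore largest exactly when $A\cup C=\{0,1,2,3\}$ and every other class contributes positively. Then $\sigma=0$ forces $\{A,C\}=\{\{0,3\},\{1,2\}\}$. So the maximum is attained by only two labels, and $k=2$.
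\end{proof}

\begin{cor}\label{fixed}
For each $L$ and $N$ there is a finite set of algebraic numbers such that the following holds for every $\Delta$ outside it. The Bethe states of (\ref{xxz}) with labels $I$ and $J$ are analytic continuations of each other in $g$ if and only if $I\sim J$. The irreducible polynomials of Theorem \ref{main} remain irreducible over $\C(g)$ after the substitution $(a,b)=(2\Delta/g,1/g^2)$.
\end{cor}

\begin{proof}
Let $Y$ be one of the surfaces $\cB_I$, or the surface defined by one of these polynomials. Its function field embeds in the fraction field of $\C[[a,b]]$. Substituting $b=ta^2$, we embed it in $\C(t)((a))$, in which $\C(t)$ is algebraically closed. So the generic fibre of the function $t=b/a^2$ on $Y\cap\{a\neq0\}$ is geometrically integral. By the Bertini--Noether theorem, all but finitely many fibres are integral. The exceptional values are algebraic, because $Y$ is defined over a number field. The fibre over $t=1/(4\Delta^2)$ is the curve in the statement, with $a=2\Delta/g$. Finally, continuation in $g$ is a special case of continuation in $(a,b)$, so it preserves the $\sim$--classes.
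\end{proof}

If the current of ASEP is counted through one bond, the natural parameter is $\kappa=g^L$ and the Bethe roots are the numbers $gz_j$. Let $\cR_q$ be the compact Riemann surface obtained by continuing the unordered sets $\{gz_1,\ldots,gz_N\}$ of all the Bethe states in $\kappa$, as in \cite{P1}.

\begin{cor}\label{asep}
For all but finitely many $q$, the surface $\cR_q$ has $N+1$ connected components if $L=2N\geq8$, and $\gcd(L,N)$ components otherwise. In particular, it is connected if and only if $L$ and $N$ are coprime.
\end{cor}

\begin{proof}
The surface $\cR_q$ is the quotient of the surface of Corollary \ref{fixed} by $(z,g)\mapsto(\zeta z,\zeta^{-1}g)$. So its components correspond to the $\approx$--classes. Multiplication by $\zeta$ multiplies the momentum by $\zeta^N$ and preserves the set of symmetric labels. Since $\langle\zeta^N\rangle$ has index $d$ in $\mu_L$, the count follows from Theorem \ref{main}.
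\end{proof}

\begin{remark}
For $q,g>0$, the Perron eigenvalue of the deformed generator is the cumulant generating function of the current. It is simple and belongs to $V_1$. For all but finitely many $q$, its degree over $\C(g)$ is therefore the number of binary necklaces of length $L$ with $N$ ones if $N<L/2$, and it is $2^{N-1}$ if $N=L/2$.
\end{remark}

\begin{remark}
We do not determine the finite set in Corollary \ref{fixed}. It contains $\Delta=0$ whenever some $V_\chi$ has dimension greater than one, and we do not know whether it can contain $\Delta=\pm1$. Our results also say nothing about the single point $g=1$ of the isotropic chain, where the degree of the ground state energy is the subject of a conjecture in \cite{BM}. Finally, we have computed the orbits of the monodromy group, and not the group itself.
\end{remark}

\begin{example}
Let $L=8$ and $N=4$, so that $\dim V_1=10$. The difference of the indicator functions of the translation orbits of $\{0,3,4,5\}$ and $\{0,1,3,4\}$ is annihilated by $H_+$ and $H_-$, and it has eigenvalue $2$ for $H_0$. Hence
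$$F_1=P_1\cdot(E-2a)^2,$$
with $P_1$ irreducible of degree $8$. The following table compares the numbers of components at half filling. The row for TASEP is taken from \cite{P1}.
$$\begin{array}{l|ccccccc}
N=L/2&2&3&4&5&6&7&8\\ \hline
q=0&2&3&6&11&26&57&142\\
\text{generic }q&2&3&5&6&7&8&9
\end{array}$$
\end{example}

\end{document}
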